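\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\N{\mathbf{N}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Gm{\mathbf{G}_{\mathrm m}}
\def\ue{\underline{e}}
\def\un{\underline{n}}
\def\ut{\underline{t}}
\def\uu{\underline{u}}
\def\ux{\underline{x}}
\def\ugamma{\underline{\gamma}}
\def\utau{\underline{\tau}}
\def\rmh{\mathrm{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Linear recurrence sequences\\ having only finitely many Diophantine triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

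\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: Primary 11D61; Secondary 11B37, 11D72, 11J87.}
\footnote{\emph{Key words and phrases}: Diophantine triples, linear recurrence sequences, $S$--units, Newton polytopes, subspace theorem.}
\renewcommand{\thefootnote}{\arabic{footnote}}
\setcounter{footnote}{0}

\begin{abstract}
Let $(U_n)$ be a non--degenerate linear recurrence sequence of integers whose characteristic polynomial is irreducible of degree at least $2$, and let $\delta$ be an integer. Then there are only finitely many triples of distinct non--zero integers $a,b,c$ for which $ab+\delta$, $ac+\delta$ and $bc+\delta$ are terms of the sequence. No dominant root is required. Among the simple recurrences whose roots generate a torsion--free group, we determine exactly those with infinitely many such triples. The main step is an exponential lower bound for the denominators of quotients of products of terms of a recurrence, under a hypothesis which involves a single edge of the polytope of its roots.
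\end{abstract}

\section{Introduction}

In 2008, Fuchs, Luca and Szalay \cite{FLS} began the study of the following problem: for which linear recurrence sequences are there infinitely many triples of integers $a,b,c$ such that $ab+1$, $ac+1$ and $bc+1$ all belong to the sequence? They dealt with binary recurrences of positive discriminant. Later work \cite{FHILS,FHLS,FHL} reached recurrences of higher order attached to Pisot numbers. All these proofs expand a square root as a series, and for this they need a root which dominates the others.

We shall prove finiteness for every non--degenerate recurrence of order at least $2$ with an irreducible characteristic polynomial, whatever the absolute values of its roots. We shall also solve the problem completely for the simple recurrences whose roots generate a torsion--free group. No square root is extracted: we use only the fact that each of $ab$, $ac$, $bc$ divides the product of the other two. Our Diophantine tools are three consequences of the subspace theorem, due to Laurent \cite{La}, Evertse \cite{Ev} and Levin \cite{Le}.

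\section{Known results}\label{S:known}

A \emph{simple recurrence} is a sequence of the form
\begin{equation}\label{E:binet}
V_n=c_1\alpha_1^n+\cdots+c_s\alpha_s^n\qquad(n\in\N=\{0,1,2,\dots\}),
\end{equation}
where the $c_i$ and the $\alpha_i$ are non--zero algebraic numbers and the $\alpha_i$ are distinct. The $\alpha_i$ are its \emph{roots}, and $\prod_i(X-\alpha_i)$ is its \emph{characteristic polynomial}. When the terms are integers, this polynomial lies in $\Z[X]$. The recurrence is \emph{non--degenerate} if no quotient of two distinct roots is a root of unity.

\begin{defin}
Let $U=(U_n)$ be a sequence of integers and let $\delta\in\Z$. A \emph{$\delta$--triple} of $U$ is a set of three non--zero integers such that the product of any two of them, increased by $\delta$, is a term of $U$. A \emph{$\delta$--quadruple} is a set of four non--zero integers with the same property. For $\delta=1$ one speaks of \emph{Diophantine triples} and \emph{quadruples}.
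\end{defin}

For geometric progressions, the finiteness of the set of positive Diophantine triples follows from the next theorem \cite{CZ2,HL}.

\begin{thm}[Corvaja--Zannier, Hern\'andez--Luca]
Given a finite set of primes, there are only finitely many triples of integers $0<a<b<c$ such that all prime factors of $(ab+1)(ac+1)(bc+1)$ belong to this set.
\end{thm}

On the other hand, any three powers of $2$ form a Diophantine triple of the sequence $2^n+1$. For non--degenerate binary recurrences of positive discriminant, it is shown in \cite{FLS} that infinitely many positive triples can occur only if one of the roots is $\pm1$. The Fibonacci sequence was treated by Luca and Szalay \cite{LS}, and the Tribonacci sequence in \cite{FHILS}. The latter result was extended in \cite{FHLS} as follows.

\begin{thm}[Fuchs--Hutle--Luca--Szalay]
For each $k\ge3$, the $k$--generalized Fibonacci sequence has only finitely many Diophantine triples with $1<a<b<c$.
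\end{thm}

The most general result of this kind that we know is due to Fuchs, Hutle and Luca \cite{FHL}. It gives finiteness when the characteristic polynomial is the minimal polynomial of a Pisot number, subject to further conditions on the recurrence. A polynomial analogue, again with a dominant root, was obtained by Fuchs and Heintze \cite{FH}.

\section{Statements of our results}\label{S:statements}

Let $V$ be a simple recurrence \eqref{E:binet} and let $\Gamma$ be the multiplicative group generated by its roots. Choose $\gamma_1,\dots,\gamma_r\in\Gamma$ forming a basis of $\Gamma$ modulo torsion. For $\ue=(e_1,\dots,e_r)\in\Z^r$ put $\ugamma^{\ue}=\gamma_1^{e_1}\cdots\gamma_r^{e_r}$. Each root $\alpha_i$ is the product of a root of unity and of $\ugamma^{\ue_i}$, for a unique $\ue_i\in\Z^r$.

\begin{defin}
The \emph{polytope} $\Pi$ of $V$ is the convex hull of $\ue_1,\dots,\ue_s$ in $\R^r$. An \emph{edge} is a face of $\Pi$ of dimension $1$; if $\Pi$ is a segment, it is its own edge. The root $\alpha_i$ \emph{lies on} the edge $E$ if $\ue_i\in E$. The edge $E$ is \emph{torsion--free} if the quotients of the roots lying on $E$ generate a torsion--free group.
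\end{defin}

An edge on which only two roots lie is always torsion--free. For instance, a non--degenerate recurrence with at most five roots has such an edge as soon as $\dim\Pi\ge2$.

Let $K$ be a number field containing the $c_i$ and the $\alpha_i$, and let $S$ be a finite set of places of $K$ which includes the infinite ones. With the normalization of \S\ref{S:tools}, we measure the denominator of $\xi\in K$ by
$$
\Delta_S(\xi)=\sum_{v\notin S}\log\max\{1,|\xi|_v\}.
$$
Thus $\Delta_S(\xi)=0$ exactly when $\xi$ is an $S$--integer. Here is our main result.

\begin{thm}\label{T:main}
Let $V$ be a simple recurrence whose polytope has a torsion--free edge, and let $k\ge2$. There is a constant $\kappa>0$, depending on $V$, $S$ and $k$, such that
$$
\max_{1\le j\le k}\Delta_S\left(\frac{V_{x_1}\cdots V_{x_k}}{V_{x_j}^2}\right)\ge\kappa\max\{x_1,\dots,x_k\}
$$
for all but finitely many $(x_1,\dots,x_k)\in\N^k$ having distinct coordinates and satisfying $V_{x_1}\cdots V_{x_k}\ne0$.
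\end{thm}

In the rest of this section $U$ is a simple recurrence of integers, $\delta$ is an integer, and $V$ is the recurrence $V_n=U_n-\delta$.

\begin{cor}\label{C:cycles}
Assume that the polytope of $V$ has a torsion--free edge, and let $k\ge3$. There are only finitely many $k$--tuples of non--zero integers $(a_1,\dots,a_k)$ such that
$$
a_1a_2+\delta,\quad a_2a_3+\delta,\quad\dots,\quad a_ka_1+\delta
$$
are distinct terms of $U$. In particular, $U$ has only finitely many $\delta$--triples.
\end{cor}

Indeed, write $a_ja_{j+1}=V_{x_j}$, with $a_{k+1}=a_1$. The $x_j$ are distinct and each $V_{x_j}$ divides the product of its two neighbours, so the left side of the inequality of Theorem \ref{T:main} vanishes. Hence the $x_j$ are bounded, and so are the $a_j$.

\begin{cor}\label{C:torsionfree}
Assume that the roots of $U$ generate a torsion--free group, as they do when they are all real and positive. Then $U$ has infinitely many $\delta$--triples if and only if
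$$
U_n=\delta+\lambda\alpha^n\qquad(n\ge0),
$$
where $\lambda$ and $\alpha$ are integers, $|\alpha|\ge2$, and one of $\lambda$, $\lambda\alpha$ is a non--zero square.
\end{cor}

The next statement contains the finiteness theorems of \cite{FHILS,FHLS,FHL}. It also covers the binary recurrences of negative discriminant.

\begin{thm}\label{T:irreducible}
Assume that $U$ is non--degenerate and that its characteristic polynomial is irreducible over $\Q$, of degree at least $2$. Then for every $\delta\in\Z$ the sequence $U$ has only finitely many $\delta$--triples.
\end{thm}

When some quotient of two roots is not a unit, a certain amount of torsion may be allowed on every edge.

\begin{thm}\label{T:real}
Assume that $V$ is non--degenerate, that the quotient of some two of its roots is not an algebraic unit, and that the torsion subgroup of $\Gamma$ is a $p$--group for some prime $p$. Then $U$ has only finitely many $\delta$--triples.
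\end{thm}

The last hypothesis holds whenever the roots are real. For quadruples, no hypothesis on the edges is needed.

\begin{prop}\label{P:quadruples}
If $V$ is non--degenerate and has at least two roots, then $U$ has only finitely many $\delta$--quadruples.
\end{prop}

Torsion is a real obstruction. Let $F_n$ and $L_n$ denote the Fibonacci and Lucas numbers. The classical sets $\{F_{2n},F_{2n+2},F_{2n+4}\}$, $n\ge1$, are Diophantine triples of the sequence $(F_n^2)$. The sequence $U_n=(2^n-(-1)^n)/3$ has the Diophantine triples $\{1,2,U_n-1\}$ for odd $n\ge5$. In both examples $1$ and $-1$ are roots of $V$. Moreover, in Theorem \ref{T:main} the hypothesis on an edge cannot be replaced by non--degeneracy. For $V_n=F_n-1$ and $t\ge2$ one has
\begin{align*}
V_{8t+1}&=F_{2t}L_{2t}L_{4t+1}, & V_{4t+1}&=F_{2t}L_{2t+1}, & V_{4t-2}&=F_{2t-2}L_{2t},\\
V_{8t+3}&=F_{2t+1}L_{2t+1}L_{4t+1}, & V_{4t}&=F_{2t+1}L_{2t-1}, & V_{4t-3}&=F_{2t-2}L_{2t-1},
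\end{align*}
and each of these six numbers divides the product of the other five.

\bigskip
We do not obtain a classification of all recurrences. Those with multiple roots are not treated, and those with torsion on every edge are treated only in part. Our results are ineffective, as are the tools of \S\ref{S:tools}.

\section{Link with a theorem of Levin}

Let $0<a<b<c$ be a $\delta$--triple, and write $ab=V_x$, $ac=V_y$, $bc=V_z$. Then $V_xV_yV_z$ is a square. Earlier proofs use this fact through a series expansion, and we know of no way to use it in general when there is no dominant root. There remains the inequality
$$
\gcd(V_y,V_z)\ge c>\sqrt{V_z},
$$
to which the following special case of a theorem of \cite{Le} is relevant.

\begin{thm}[Levin]
Let $V$ be a simple non--degenerate recurrence of integers such that no prime ideal divides all its roots, and let $\varepsilon>0$. The pairs $(y,z)\in\N^2$ with $V_yV_z\neq0$ and $\log\gcd(V_y,V_z)>\varepsilon\max\{y,z\}$ lie on finitely many lines.
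\end{thm}

This does not give finiteness, because such lines do occur. An example is the line $z=2y$ for $V_n=2^n-1$, and the identities above give others for $F_n-1$. One has to compare all the indices at once and to produce a factor of one term which the others do not share. We do so by returning to the polynomial form of Levin's theorem and looking only at one edge of the Newton polytopes involved.

The passage from divisibility of values to divisibility of Laurent polynomials (Lemma \ref{L:divisibility}) is in the spirit of the quotient theorem of Corvaja and Zannier \cite{CZ1}. The study of the factors of an exponential sum through the faces of its polytope goes back to Ritt \cite{Ri} and Ostrowski \cite{Os}.

\section{Diophantine tools}\label{S:tools}

The absolute values of $K$ are normalized so that the product formula holds and
$$
\rmh(\xi)=\sum_v\log\max\{1,|\xi|_v\}
$$
is the absolute logarithmic height. We also write $\rmh$ for the height of a projective point. Notice that $\Delta_S(\xi)$ cannot increase when $S$ is enlarged. An \emph{$S$--unit point} of $\Gm^n$ is a point whose coordinates are $S$--units.

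Our first tool is the theorem of Laurent \cite{La}.

\begin{thm}[Laurent]\label{T:laurent}
The $S$--unit points of a Zariski closed subset $Z$ of $\Gm^n$ lie in finitely many translates of algebraic subgroups, each of which is contained in $Z$.
\end{thm}

The second is a lower bound for sums of $S$--units \cite[Theorem 2]{Ev}.

\begin{thm}[Evertse]\label{T:evertse}
Let $n\ge1$ and $\varepsilon>0$. There is a constant $C$ such that
$$
\sum_{v\in S}\log|y_0+\cdots+y_n|_v\ge(1-\varepsilon)\,\rmh(y_0:\cdots:y_n)-C
$$
for all $S$--units $y_0,\dots,y_n$ of which no non--empty subsum vanishes.
\end{thm}

The third is the part outside $S$ of Levin's inequality \cite[Theorem 3.2]{Le}; see also Xiao \cite[Theorem 3.3]{Xi}.

\begin{thm}[Levin]\label{T:levin}
Let $P,Q\in K[X_1,\dots,X_n]$ be coprime and let $\varepsilon>0$. There is a proper Zariski closed subset $Z$ of $\Gm^n$ such that
$$
-\sum_{v\notin S}\log\min\bigl\{1,\max\{|P(\uu)|_v,|Q(\uu)|_v\}\bigr\}\le\varepsilon\sum_{i=1}^n\rmh(u_i)
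$$
for every $S$--unit point $\uu=(u_1,\dots,u_n)$ outside $Z$.
\end{thm}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

There are three steps. We first write the terms $V_{x_j}$ as values of Laurent polynomials at a sequence of $S$--unit points. We then deduce divisibility relations between polynomials in one variable. These two steps do not require a torsion--free edge, and they will serve again in the following sections. The last step shows that the relations are impossible.

\subsection{Construction of a sequence of $S$--unit points}\label{SS:generic}

We may enlarge $S$, and we assume that $\gamma_1,\dots,\gamma_r$ are $S$--units. Consider an infinite sequence of distinct points $\ux=(x_1,\dots,x_k)\in\N^k$ with $V_{x_1}\cdots V_{x_k}\ne0$. Put $N=\max_jx_j$, so that $N\to\infty$. Limits and the symbols $O$ and $o$ refer to this sequence, which we may replace by an infinite subsequence.

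Let $M$ be the order of the torsion subgroup of $\Gamma$. Among the cosets in $\Z^k$ of subgroups of $M\Z^k$ which contain infinitely many of our points, choose one whose rank $D$ is minimal. Then $D\ge1$. Keep only the points in this coset, let $\un=(n_1,\dots,n_k)$ be one of them, and choose a basis of the subgroup. We obtain linear forms $\ell_1,\dots,\ell_k$ on $\Z^D$, with coefficients in $M\Z$, such that each point of the sequence is given by
\begin{equation}\label{E:param}
x_j=n_j+\ell_j(\ut)\qquad(1\le j\le k)
\end{equation}
for a unique $\ut\in\Z^D$. The coordinates of $\ut$ are $O(N)$. By the minimality of $D$, a non--zero integral linear form $\ell$ takes each value only finitely often along the sequence, so that
\begin{equation}\label{E:escape}
|\ell(\ut)|\longrightarrow\infty.
\end{equation}

Introduce $rD$ variables $X_{il}$ ($1\le i\le r$, $1\le l\le D$). For $\ue\in\Z^r$ and $\ell(\ut)=\lambda_1t_1+\cdots+\lambda_Dt_D$, set
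$$
X^{\ue\otimes\ell}=\prod_{i,l}X_{il}^{e_i\lambda_l}.
$$
To $\ut$ we attach the $S$--unit point $\uu$ with coordinates $u_{il}=\gamma_i^{t_l}$. These have height $O(N)$, and the value of $X^{\ue\otimes\ell}$ at $\uu$ is $(\ugamma^{\ue})^{\ell(\ut)}$. Since $M$ divides $\ell_j(\ut)$, we have
\begin{equation}\label{E:Phi}
V_{x_j}=\Phi_j(\uu),\qquad\text{where}\qquad\Phi_j=\sum_{i=1}^sc_i\alpha_i^{n_j}X^{\ue_i\otimes\ell_j}.
\end{equation}
In particular no $\Phi_j$ is zero.

\begin{lem}\label{L:generic}
A non--zero Laurent polynomial vanishes at only finitely many of the points $\uu$.
\end{lem}

\begin{proof}
By Theorem \ref{T:laurent}, it is enough to check that a non--constant monomial takes each value only finitely often. Its value at $\uu$ is $\prod_i\gamma_i^{\ell'_i(\ut)}$, where the integral linear forms $\ell'_i$ are not all zero. The $\gamma_i$ being multiplicatively independent, this value determines all the $\ell'_i(\ut)$. We conclude with \eqref{E:escape}.
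\end{proof}

\begin{lem}\label{L:divisibility}
Let $P$ and $Q$ be coprime non--zero polynomials over $K$ in the $X_{il}$, such that
$$
\Delta_S\bigl(Q(\uu)/P(\uu)\bigr)=o(N).
$$
If $Y$ is the quotient of two monomials occurring in $P$, then $\rmh(Y(\uu))=o(N)$.
\end{lem}

\begin{proof}
Enlarge $S$ so that the non--zero coefficients of $P$ and $Q$ are $S$--units. By Lemma \ref{L:generic}, we may assume that no non--empty subsum of the terms of $P(\uu)$ vanishes. For $v\notin S$, the numbers $|P(\uu)|_v$ and $|Q(\uu)|_v$ are at most $1$, and
$$
-\log|P(\uu)|_v=\log\max\left\{1,\left|\frac{Q(\uu)}{P(\uu)}\right|_v\right\}-\log\max\{|P(\uu)|_v,|Q(\uu)|_v\}.
$$
Sum over $v\notin S$. The first terms on the right contribute $o(N)$ by hypothesis. So do the second terms, by Theorem \ref{T:levin}, since for each $\varepsilon$ the exceptional set contains only finitely many of our points. The product formula now gives
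$$
\sum_{v\in S}\log|P(\uu)|_v=o(N).
$$
By Theorem \ref{T:evertse}, applied to the terms of $P(\uu)$, the left side is at least $\frac12\rmh(Y(\uu))-O(1)$.
\end{proof}

\subsection{Restriction to an edge}\label{SS:edge}

Let $E$ be an edge of $\Pi$ with the following property:
\begin{equation}\label{E:nondeg}
\text{no quotient of two distinct roots lying on $E$ is a root of unity.}
\end{equation}
This holds if $E$ is torsion--free, and also if $V$ is non--degenerate. Let $\beta_0,\dots,\beta_q$ ($q\ge1$) be the roots lying on $E$, in their order along $E$, and let $b_0,\dots,b_q$ be their coefficients in \eqref{E:binet}. Let $\ue\in\Z^r$ be the primitive vector pointing along $E$ in the same direction, and put $\gamma=\ugamma^{\ue}$. Then
\begin{equation}\label{E:beta}
\beta_i=\beta_0\zeta_i\gamma^{d_i}\qquad(0\le i\le q),
\end{equation}
with roots of unity $\zeta_i\in\Gamma$ and integers $0=d_0<d_1<\cdots<d_q$. For $n\in\Z$, define
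$$
f_n(T)=\sum_{i=0}^qb_i\beta_i^nT^{d_i}.
$$

By \eqref{E:param} and \eqref{E:escape}, each non--zero form $\ell_j$ tends to $+\infty$ along the sequence. Hence there is $\utau\in\Z^D$ with $\ell_j(\utau)>0$ whenever $\ell_j\ne0$. Choose a linear form $\varphi$ on $\R^r$, with coefficients $\varphi_1,\dots,\varphi_r$, whose maximum on $\Pi$ is attained exactly on $E$. Give $X_{il}$ the weight $\varphi_i\tau_l$, so that $X^{\ue_i\otimes\ell_j}$ has weight $\varphi(\ue_i)\ell_j(\utau)$. For a non--zero Laurent polynomial $\Phi$, let $\ini\Phi$ be the sum of its terms of greatest weight. This operation is multiplicative, and \eqref{E:Phi} gives
\begin{equation}\label{E:initial}
\ini\Phi_j=
\begin{cases}
\text{a monomial times }f_{n_j}(X^{\ue\otimes\ell_j})&\text{if }\ell_j\ne0,\\
\text{a non--zero constant}&\text{if }\ell_j=0.
\end{cases}
\end{equation}

\begin{prop}\label{P:reduction}
Let $E$ be an edge satisfying \eqref{E:nondeg}. Suppose that there is an infinite sequence of distinct points $\ux\in\N^k$, each with distinct coordinates and with $V_{x_1}\cdots V_{x_k}\neq0$, along which
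\begin{equation}\label{E:small}
\Delta_S\bigl(V_{x_1}\cdots V_{x_k}/V_{x_j}^2\bigr)=o(N)\qquad(1\le j\le k).
\end{equation}
Then there are a non--empty set $J\subset\{1,\dots,k\}$, positive integers $m_j$ and distinct integers $n_j$ $(j\in J)$, such that each of the polynomials
$$
g_j(T)=f_{n_j}(T^{m_j})\qquad(j\in J)
$$
divides the product of the others.
\end{prop}

\begin{proof}
Apply the constructions above. The $n_j$ are distinct, because $\un$ is a point of the sequence. After passing to a subsequence and renumbering, we may assume that $x_1=N$ throughout. Then $\ell_1\ne0$; write $\ell_1=m_1\ell$ with $\ell$ primitive and $m_1>0$. Let $J$ be the set of $j$ for which $\ell_j$ is a non--zero multiple $m_j\ell$ of $\ell$. The $m_j$ are integers, and they are positive since $\ell_j(\utau)>0$.

Put $W=X^{\ue\otimes\ell}$. Its exponent vector is primitive, so $W$ becomes one of the variables after an invertible monomial substitution. Thus, for a non--zero algebraic number $w$, the element $W-w$ is prime in the ring of Laurent polynomials over $\overline{\Q}$. By \eqref{E:initial}, for $j\in J$ its multiplicity in $\ini\Phi_j$ is the multiplicity of $w$ as a zero of $g_j$. For $j\notin J$ it does not divide $\ini\Phi_j$: either $\ell_j=0$, or the monomial $X^{\ue\otimes\ell_j}$ takes infinitely many values on the hypersurface $W=w$.

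Fix $j\in J$ and write
$$
\frac{1}{\Phi_j}\prod_{i\ne j}\Phi_i=\frac QP
$$
with coprime polynomials $P$ and $Q$. Then
$$
\ini P\cdot\prod_{i\ne j}\ini\Phi_i=\ini Q\cdot\ini\Phi_j.
$$
Suppose that some zero $w$ of $g_j$ has a greater multiplicity in $g_j$ than in the product of the other $g_i$. As $g_j(0)\ne0$, we have $w\ne0$, and $W-w$ divides $\ini P$. Group the terms of $\ini P$ according to their exponents in the variables other than $W$. Each group vanishes for $W=w$, so each non--empty group has at least two terms. Hence two monomials of $P$ have as their quotient a non--trivial power of $W$. By \eqref{E:small} and Lemma \ref{L:divisibility}, it follows that $\rmh(W(\uu))=o(N)$. But
$$
W(\uu)=\gamma^{\ell(\ut)}=\gamma^{(N-n_1)/m_1},
$$
and $\gamma$ is not a root of unity. This is a contradiction.
\end{proof}

If $V=U-\delta$ and $U$ has infinitely many $\delta$--triples, then there is a sequence as in Proposition \ref{P:reduction} with $k=3$, the three quotients in \eqref{E:small} being $a^2$, $b^2$ and $c^2$.

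\subsection{End of the proof}

Let $E$ be torsion--free, and suppose that no constant $\kappa$ as in Theorem \ref{T:main} exists. Then there is a sequence satisfying \eqref{E:small}, and we obtain the polynomials $g_j$ of Proposition \ref{P:reduction}. We shall find a complex number which is a zero of exactly one of them. This will be the desired contradiction.

The group generated by the $\beta_i/\beta_0$ is torsion--free of rank $1$. By \eqref{E:beta} it has a generator $\eta$ with $\beta_i/\beta_0=\eta^{d_i/d}$, where $d=\gcd(d_1,\dots,d_q)$. Fix a complex logarithm $\lambda$ of $\eta$ and put
$$
\Psi(z)=\sum_{i=0}^qb_i\exp(\lambda zd_i/d),\qquad\omega=2\pi\sqrt{-1}/\lambda.
$$
For $\sigma\in\C$ we have
\begin{equation}\label{E:Psi}
g_j\bigl(\exp(\lambda\sigma/d)\bigr)=\beta_0^{n_j}\Psi(m_j\sigma+n_j).
\end{equation}
The function $\Psi$ is a non--constant polynomial in $\exp(\lambda z)$ with a non--zero constant term. Its set of zeros $Z$ is therefore a finite non--empty union of cosets of $\Z\omega$. In view of \eqref{E:Psi}, we have to find $\sigma$ such that $m_j\sigma+n_j\in Z$ for exactly one $j\in J$.

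Write $[z]$ for the class of $z$ in the $\Q$--vector space $\C/\Q\omega$. Since $\eta$ is not a root of unity, $\omega$ is not rational, and the map $z\mapsto[z]$ is injective on $\Q$. Give this vector space a total order compatible with addition, for instance a lexicographic one. The image of $Z$ is finite; let $\xi$ be its greatest element. Let $\theta$ be the greatest of the elements
$$
(\xi-[n_j])/m_j\qquad(j\in J),
$$
and let $J_0$ be the set of indices at which it is attained. If $[\sigma]=\theta$ and $j\in J\setminus J_0$, then $[m_j\sigma+n_j]>\xi$, so that $m_j\sigma+n_j\notin Z$. It remains to choose $\sigma$ in the class $\theta$ so as to single out one index of $J_0$.

\subsubsection{First case: $J_0$ has one element}

Let $J_0=\{j\}$. Take $z\in Z$ with $[z]=\xi$, and put $\sigma=(z-n_j)/m_j$.

\subsubsection{Second case: $J_0$ has at least two elements}

We have $m_j\theta+[n_j]=\xi$ for $j\in J_0$. The classes $[n_j]$ being distinct, the $m_j$ with $j\in J_0$ are distinct. Any two of these equations show that $\theta=[\sigma_0]$ and $\xi=[z_0]$ with $\sigma_0,z_0\in\Q$. By injectivity on $\Q$,
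$$
m_j\sigma_0+n_j=z_0\qquad(j\in J_0).
$$
The set of $\rho\in\Q$ with $z_0+\rho\omega\in Z$ is a finite non--empty union of cosets of $\Z$. Let $\rho_0$ be its least positive element. Let $j\in J_0$ be the index for which $m_j$ is greatest, and put
$$
\sigma=\sigma_0+\rho_0\omega/m_j.
$$
For $i\in J_0$ we have $m_i\sigma+n_i=z_0+(m_i/m_j)\rho_0\omega$. This number lies in $Z$ when $i=j$. It does not when $i\ne j$, by the choice of $\rho_0$.

\medskip
This completes the proof of Theorem \ref{T:main}. \qed

\section{Proof of Corollary \ref{C:torsionfree}}

The roots of $V=U-\delta$ belong to the group generated by those of $U$, which is torsion--free. If $V$ has at least two roots, its polytope has an edge, this edge is torsion--free, and Corollary \ref{C:cycles} applies. So if there are infinitely many $\delta$--triples, then $V_n=\lambda\alpha^n$. This sequence of integers is unbounded, whence $\lambda$ and $\alpha$ are non--zero integers with $|\alpha|\ge2$. From $ab=V_x$, $ac=V_y$, $bc=V_z$ we get $a^2=\lambda\alpha^{x+y-z}$, so that $\lambda$ or $\lambda\alpha$ is a square.

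Conversely, if $\lambda$ or $\lambda\alpha$ equals $w^2$ for a positive integer $w$, then any three of the integers $w\alpha^{2i}$ ($i\ge0$) form a $\delta$--triple. \qed

\section{Proof of Theorem \ref{T:irreducible}}

The roots of $V$ are those of $U$, together with $1$ when $\delta\ne0$. The Galois group of the characteristic polynomial of $U$ acts linearly on $\Gamma$ modulo torsion. It permutes transitively the points of $\Z^r$ attached to the roots of $U$, and these points are distinct because $U$ is non--degenerate. For an invariant Euclidean norm they lie on a sphere of positive radius centred at the origin. In particular, a line contains at most two of them.

If $\dim\Pi\ge2$, some edge of $\Pi$ does not contain the origin, since no point lies on all the sides of a polygon. Exactly two roots lie on this edge, and Corollary \ref{C:cycles} applies.

If $\Pi$ is a segment, $U$ has two roots $\alpha$ and $\alpha'$. When $\delta=0$, Corollary \ref{C:cycles} applies again. When $\delta\ne0$, the segment contains the origin, so the points attached to $\alpha$ and $\alpha'$ are opposite. The rational number $\alpha\alpha'$ is then a root of unity. If $\alpha\alpha'=1$, the group $\Gamma$ is generated by $\alpha$ and is torsion--free, so Corollary \ref{C:cycles} applies once more.

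There remains the case $\delta\ne0$, $\alpha\alpha'=-1$. Suppose that there are infinitely many $\delta$--triples. We apply Proposition \ref{P:reduction} with $k=3$ and $(\beta_0,\beta_1,\beta_2)=(\alpha',1,\alpha)$. After division by their constant terms, the $g_j$ become
$$
p_j=1+A_jT^{m_j}+B_jT^{2m_j},\qquad A_j=A(-\alpha)^{n_j},\quad B_j=B(\alpha/\alpha')^{n_j},
$$
with $AB\ne0$. The $n_j$ being distinct, we have $A_i\ne\pm A_j$ for $i\ne j$. Thus the $p_j$ are distinct and non--constant. Since each divides the product of the others, $J$ has three elements. We number them so that $m_1\le m_2\le m_3$.

\subsection{First case: $m_1<m_3$}

As $p_3$ is a polynomial in $T^{m_3}$, it divides the sum of those terms of $p_1p_2$ whose exponents lie in any given class modulo $m_3$. The coefficient of $T^{m_1}$ in $p_1p_2$ is $A_1$ or $A_1+A_2$, so it is not zero. The degree of $p_1p_2$ is less than $m_1+3m_3$. The part of $p_1p_2$ in the class of $m_1$ is therefore a non--zero constant times $T^{m_1}p_3$. Hence both $m_1+m_3$ and $m_1+2m_3$ have the form $im_1+jm_2$ with $0\le i,j\le2$.

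If $m_2=m_3$, this part is $A_1T^{m_1}p_2$. Then $p_2=p_3$, which is false.

If $m_2<m_3$, the only available exponent exceeding $m_1+2m_2$ is $2m_1+2m_2$. So $m_1+2m_3=2m_1+2m_2$, that is, $m_3=m_2+m_1/2$. Now $m_1+m_3$ lies strictly between $m_1+m_2$ and $2m_1+m_2$, and it can only be $2m_2$. It follows that $(m_1,m_2,m_3)=(2m,3m,4m)$ for an integer $m$. The part of $p_1p_2$ in the class of $3m$ modulo $4m$ is then $A_2T^{3m}(1+B_1T^{4m})$. It is not divisible by $p_3$, which has degree $8m$ and is prime to $T$. This is a contradiction.

\subsection{Second case: $m_1=m_2=m_3$}

Each of the three distinct polynomials $q_j=1+A_jY+B_jY^2$ divides the product of the other two. Normalize their linear factors to have constant term $1$. If a linear factor were common to all three, the three cofactors would be distinct, and one of them would divide only one $q_j$. So each linear factor divides exactly two of the $q_j$, with the same multiplicity. As the $q_j$ are distinct, we get
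$$
q_1=(1+\rho_2Y)(1+\rho_3Y),\quad q_2=(1+\rho_1Y)(1+\rho_3Y),\quad q_3=(1+\rho_1Y)(1+\rho_2Y).
$$
Hence $\rho_2/\rho_3=B_3/B_2=(\alpha/\alpha')^{n_3-n_2}$. Put $R_n=\alpha^n+\alpha'^n$. With $n=|n_2-n_3|$, we find
$$
\pm\frac{A^2}{B}=\frac{A_1^2}{B_1}=2+\frac{\rho_2}{\rho_3}+\frac{\rho_3}{\rho_2}=(-1)^nR_n^2.
$$
By symmetry, $|R_n|$ takes the same value at the three positive integers $|n_2-n_3|$, $|n_1-n_3|$, $|n_1-n_2|$, and these are not all equal. However, $R_0=2$, the number $R_1$ is a non--zero integer, and
$$
|R_{n+1}|=|R_1|\,|R_n|+|R_{n-1}|\qquad(n\ge1).
$$
So $|R_n|$ is strictly increasing for $n\ge1$. This contradiction proves Theorem \ref{T:irreducible}. \qed

\section{Proof of Theorem \ref{T:real}}

There is a valuation $\ord$ of $\overline{\Q}$, with rational values and lying above a prime number, which is not constant on the roots of $V$. It defines a linear form on $\R^r$ which is not constant on $\Pi$. The graph of a polytope being connected, this form is not constant on some edge $E$. For this edge, in the notation \eqref{E:beta}, the number $\lambda=\ord\gamma$ is not zero. Suppose that there are infinitely many $\delta$--triples, and let $g_j$ ($j\in J\subset\{1,2,3\}$) be the polynomials of Proposition \ref{P:reduction}.

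The polynomial $\beta_0^{-n}f_n(\gamma^{-n}T)=\sum_ib_i\zeta_i^nT^{d_i}$ has the same Newton polygon as $f_0$. Let $\mu$ be the greatest valuation of a zero of $f_0$, and let $\nu$ be the number of zeros having this valuation, counted with multiplicity. Then $g_j$ has exactly $\nu m_j$ zeros of valuation $(\mu-n_j\lambda)/m_j$, and its other zeros have smaller valuation. Let $J_0$ be the set of $j\in J$ for which $(\mu-n_j\lambda)/m_j$ is greatest. Since the $n_j$ are distinct, so are the $m_j$ with $j\in J_0$. The divisibility relations show that each of these $m_j$ is at most the sum of the others. This forces $J_0=\{1,2,3\}$. Hence $m_1,m_2,m_3$ are distinct, and there are rational numbers $\sigma$ and $z$ with
$$
m_j\sigma+n_j=z\qquad(j=1,2,3).
$$
Define the rational powers of $\gamma$ by means of a fixed logarithm, and put
$$
G_j(T)=\frac{g_j(\gamma^\sigma T)}{b_0\beta_0^{n_j}}=\sum_{i=0}^qb'_i\zeta_i^{n_j}T^{d_im_j},\qquad b'_i=\frac{b_i\gamma^{d_iz}}{b_0}.
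$$
Each $G_j$ divides the product of the other two. Set $f(T)=\sum_ib'_iT^{d_i}$.

We now use a valuation of $\overline{\Q}$ above $p$. By the theory of Newton polygons again, the valuations of the zeros of $G_j$ are those of the zeros of $f$, divided by $m_j$. If they were not all zero, one of greatest absolute value would occur only for the index with the least $m_j$, which contradicts the divisibility. So all these zeros have valuation $0$, and we may reduce to the residue field $\overline{\mathbf F}_p$. The $\zeta_i$ have $p$--power order and reduce to $1$. If $\overline f$ is the reduction of $f$, then $\overline f$ is not constant, $\overline f(0)=1$, and each of the three polynomials $\overline f(T^{m_j})$ divides the product of the other two.

Let $L$ be the greatest multiplicative order of a zero of $\overline f$. Among the zeros of order $L$, choose one, say $\xi$, whose multiplicity $e$ is greatest. Write $m_i=p^{a_i}m'_i$ with $p\nmid m'_i$, let $m'$ be the greatest of the $m'_i$, and let $J'$ be the set of $i$ with $m'_i=m'$. The $a_i$ with $i\in J'$ are distinct; let $j\in J'$ be the index of the greatest one. There is $w\in\overline{\mathbf F}_p^\times$ of order $Lm'$ with $w^{m_j}=\xi$.

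The multiplicity of $w$ in $\overline f(T^{m_j})$ is $ep^{a_j}$. For $i\in J'$, the element $w^{m_i}$ has order $L$, so the multiplicity of $w$ in $\overline f(T^{m_i})$ is at most $ep^{a_i}$. For $i\notin J'$, the order of $w^{m_i}$ is at least $Lm'/m'_i>L$, so $w$ is not a zero of $\overline f(T^{m_i})$. Therefore
$$
p^{a_j}\le\sum_{i\in J'\setminus\{j\}}p^{a_i}.
$$
This is impossible, because the exponents on the right are distinct and smaller than $a_j$. \qed

\section{Proof of Proposition \ref{P:quadruples}}

Let $\{a,b,c,d\}$ be a $\delta$--quadruple, and write $ab=V_{x_1}$, $cd=V_{x_2}$, $ac=V_{x_3}$, $bd=V_{x_4}$. Then
\begin{equation}\label{E:sidon}
V_{x_1}V_{x_2}=V_{x_3}V_{x_4}\ne0,\qquad\{x_1,x_2\}\cap\{x_3,x_4\}=\emptyset.
\end{equation}
It is enough to show that \eqref{E:sidon} has only finitely many solutions. Suppose the contrary, and apply the construction of \S\ref{SS:generic}. Since $\un$ is a solution, the sets $\{n_1,n_2\}$ and $\{n_3,n_4\}$ are disjoint. Lemma \ref{L:generic} gives $\Phi_1\Phi_2=\Phi_3\Phi_4$.

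The polytope $\Pi$ has an edge, and this edge satisfies \eqref{E:nondeg}. Take initial forms as in \eqref{E:initial} and substitute $X_{il}=Y_i^{\tau_l}$. Put $T=Y_1^{e_1}\cdots Y_r^{e_r}$ and $m_j=\ell_j(\utau)$; the $m_j$ are non--negative and not all zero. After removing monomial factors, we obtain $p_1p_2=p_3p_4$, where $p_j=1$ if $m_j=0$, and otherwise
$$
p_j=\frac{f_{n_j}(T^{m_j})}{b_0\beta_0^{n_j}}=1+\sum_{i=1}^q\frac{b_i}{b_0}\left(\frac{\beta_i}{\beta_0}\right)^{n_j}T^{d_im_j}.
$$
Comparison of the degrees gives $m_1+m_2=m_3+m_4$. Let $m$ be the least positive $m_j$ and put $\theta=\beta_1/\beta_0$. The coefficients of $T^{d_1m}$ give
\begin{equation}\label{E:theta}
\sum_{j\in\{1,2\},\ m_j=m}\theta^{n_j}=\sum_{j\in\{3,4\},\ m_j=m}\theta^{n_j}.
\end{equation}
As $\theta$ is not a root of unity, neither sum can vanish unless it is empty. So neither is empty, and we may assume that $m_1=m_3=m$. Then $m_2=m_4$.

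If $m_2\ne m$, then \eqref{E:theta} gives $n_1=n_3$, which is false. If $m_2=m$, the leading coefficients give $n_1+n_2=n_3+n_4$, since $\beta_q/\beta_0$ is not a root of unity. The pairs $\theta^{n_1},\theta^{n_2}$ and $\theta^{n_3},\theta^{n_4}$ then have the same sum and the same product. Hence $\{n_1,n_2\}=\{n_3,n_4\}$, which is false as well. \qed

\end{document}
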